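# The duration of a supercritical SIR epidemic on an arbitrary network with global contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stochastic SIR epidemic with a fixed infectivity profile among $n$ individuals. Every pair has its own contact rate. The rates are symmetric and bounded, the average total rate per individual is bounded, and every rate is at least $\lambda/n$, where $\lambda>0$ may be arbitrarily small. Any pattern of households, geometry, communities and hubs is allowed within these limits.

We prove that on every such network the duration of a major outbreak equals $a+b$, up to an error with uniform exponential tails. Here $a$ is the median infection time, and $b$ is the time that a minor outbreak reaches with probability about $1/n$. In particular, the duration has bounded variance.

The diameter of the transmission graph equals $a+2b$ to the same precision. For lattices with global contacts we compute $a$ and $b$ to first order. We also show that vaccination can appreciably shorten a major outbreak only by shortening the long minor outbreaks.

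MSC Primary: 60K35, 92D30, 05C80; Secondary: 60J80

## 1 Introduction

How long a large outbreak lasts is a basic question about any epidemic model. Barbour [6] answered it for homogeneous mixing. Lashari, Serafimović and Trapman [17] showed that on the configuration model the duration is $(1/\alpha'+1/|\alpha^*|+o(1))\log n$ in probability. Their constants are the growth rate of one branching process and the decay rate of another. They also suggested that the fluctuations are of order one.

These results, like the description of the epidemic curve in [7], rest on an approximation by a branching process. Real contact networks contain many short cycles and very unequal parts. For such networks much is known about the probability and size of a major outbreak [3, 5], and about the course of an epidemic started from a positive fraction of the population [19]. The duration is of a different nature. It is decided by the last few infections, which may occur in a part of the network that local sampling never sees.

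In graph language, the duration is a flooding time, a close relative of the diameter. These have been studied for the weighted complete graph [13], for given degrees [1, 4, 12], and for inhomogeneous graphs with finitely many types [10]. Riordan and Wormald [20] determined the diameter of $G(n,\lambda/n)$ up to a tight error. For an arbitrary connected graph with sparse random edges added, Krivelevich, Reichman and Samotij [16] proved the bound $O(\log n)$. Typical distances on a ring with shortcuts are treated in [15].

We show that the duration is determined to within order one without any model for the network. The main structural assumption is a small amount of global contact, as in the model with two levels of mixing [5]. We do not require local convergence, symmetry between individuals, or a moment of the degrees beyond the first. As far as we know, no earlier result gives even the first order of the duration in this generality.

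Several of our tools have precedents. The division into local outbreaks is from [5], and our blocks resemble the blobs of [16]. Comparing thin neighbourhoods with dying ones, and lengthening a path by an isolated vertex, are ideas used for $G(n,p)$ in [20]. Lemma 4.4 is a ghost field estimate in the spirit of [2]. Deriving tightness from independent copies goes back to [11]; see also [8]. The central new step is Lemma 7.2, which compares late infections with minor outbreaks on any network while losing only a constant factor.

Our setting does not contain that of [17]. Our edges are independent and the infectious period is not random. Remark 2.3 shows that the main theorem is false for general random periods.

### 1.1 Outline of paper

Section 2 defines the model and states the results, and Section 3 applies them to vaccination. Section 4 contains the exploration estimates and Section 5 the heuristics. The initial phase is treated in Section 6 and the final phase in Section 7. The lattice constants are computed in Appendix A.

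## 2 Definitions, notation and main results

### 2.1 Basic notation

The population $V$ has size $n$, and $m=\lceil(\log n)^2\rceil$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the parameters $\lambda,\kappa,\theta,F$ below. In the proofs $n$ is large, since small $n$ can be absorbed in $C$.

A quantity is *negligible* if it is at most $Ce^{-cm}$. It stays negligible when multiplied by a fixed power of $n$. The vertices $o,U_1,U_2,\dots$ are uniform on $V$ and independent of each other and of everything else.

### 2.2 Construction of the random graph and assumptions on the rates

Fix rates $\beta_{uv}=\beta_{vu}$ with $\beta_{uu}=0$, and a probability measure $F$ on $(0,1]$. Write $\beta(A,A')=\sum_{u\in A,v\in A'}\beta_{uv}$ and $\beta(A)=\beta(A,V)$.

In the random multigraph $G$, the lengths of the edges between $u$ and $v$ form a Poisson process of intensity $\beta_{uv}F$, independently for different pairs. Let $d$ be the resulting distance, $B(v,t)=\{y:d(v,y)\le t\}$, and $\mathcal C(v)$ the component of $v$. Put
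$$\operatorname{ecc}(v)=\max_{y\in\mathcal C(v)}d(v,y),\qquad \Delta=\max_v\operatorname{ecc}(v).$$
A component is *major* if it has more than $m$ vertices, and *minor* otherwise. Let $\mathcal M$ be the event that $\mathcal C(o)$ is major.

**Assumptions 2.1.** For positive constants $\lambda,\kappa,\theta$:

- (A1) $\lambda/n\le\beta_{uv}\le\kappa$ for all $u\ne v$;
- (A2) $\beta(V)\le\kappa n$;
- (A3) $\mathbb P(\mathcal M)\ge\theta$.

Condition (A3) is supercriticality. The global contacts need not be supercritical on their own, and individual vertices may have degree of order $n$.

### 2.3 The SIR epidemic

The index case $o$ is infected at time $0$. An individual $u$ infected at time $s$ contacts $v$ at the times $s+w$, where $w$ runs through a Poisson process of intensity $\beta_{uv}F$. These processes are independent. A susceptible is infected when first contacted, and $u$ recovers at time $s+1$.

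Uniform $F$ gives the standard epidemic with constant infectious period, and $F=\delta_1$ gives the Reed–Frost epidemic. Other choices describe latency and varying infectivity.

For each pair, only the contacts of the individual infected first matter. Hence the infection times are jointly distributed as $(d(o,v))_{v\in V}$. We call $T=\operatorname{ecc}(o)$ the *duration*. It is the time of the last infection, and the last recovery occurs at time $T+1$.

### 2.4 The main results

Let $D=d(U_1,U_2)$. Let $\mathcal L_t$ be the set of vertices $v$ in minor components with $\operatorname{ecc}(v)\ge t$, and let
$$\Lambda(t)=\mathbb E|\mathcal L_t|=n\,\mathbb P(\mathcal M^c,\ T\ge t).$$
Define
$$a=\inf\{t:\mathbb P(D\le t)\ge\tfrac12\mathbb P(D<\infty)\},\qquad b=\min\{t\in\mathbb N_0:\Lambda(t)\le1\}.$$
Thus $a$ is the time at which the expected number of cases reaches half of its final value. The number $b$ involves minor outbreaks only.

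**Theorem 2.1.** *Under Assumptions 2.1, for all $x\ge0$,*
$$\mathbb P\big(|T-a-b|>x\mid\mathcal M\big)\le Ce^{-cx}.$$
*In particular, $\operatorname{Var}(T\mid\mathcal M)\le C$. For large $n$ we have $a\le C\log n$ and $c\log n\le b\le C\log n$.*

**Theorem 2.2.** *Under Assumptions 2.1, for all $x\ge0$,*
$$\mathbb P\big(|\Delta-a-2b|>x\big)\le Ce^{-cx}.$$

Our third result concerns the torus $V=(\mathbb Z/k\mathbb Z)^\nu$ with $\beta_{uv}=J(u-v)+\lambda/n$ for $u\ne v$. Here $J\ge0$ is symmetric and finitely supported on $\mathbb Z^\nu\setminus\{0\}$. Let $\mathcal C_0$ be the outbreak from the origin of $\mathbb Z^\nu$ with rates $J$ alone, and let $\sigma(y)$ be its infection times.

Suppose $\lambda\mathbb E|\mathcal C_0|>1$, and let $\pi>0$ solve $1-\pi=\mathbb Ee^{-\lambda\pi|\mathcal C_0|}$. With $\hat F(x)=\int e^{-xw}F(dw)$, put
$$g'(x)=\lambda\hat F(x)\,\mathbb E\sum_{y\in\mathcal C_0}e^{-x\sigma(y)},\qquad
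g^*(x)=\lambda\hat F(x)\,\mathbb E\Big[e^{-\lambda\pi|\mathcal C_0|}\sum_{y\in\mathcal C_0}e^{-x\sigma(y)};\,|\mathcal C_0|<\infty\Big].$$
Let $\alpha'>0$ solve $g'(\alpha')=1$, and let $\alpha^*=\inf\{x:g^*(x)<1\}$.

**Theorem 2.3.** *In this setting $-\infty<\alpha^*<0$, and Assumptions 2.1 hold for large $k$. As $k\to\infty$,*
$$a/\log n\to1/\alpha',\qquad b/\log n\to1/|\alpha^*|.$$

So the formula of [17] holds on lattices in every dimension, whether the local epidemic is subcritical, critical or supercritical.

**Remark 2.1.** Run one independent epidemic from each of the $n$ individuals. By Lemma 2.2 below, the longest minor outbreak among them lasts $b$ plus a tight error. The end of a major outbreak therefore takes as long as the longest of the minor outbreaks in $n$ trials.

**Remark 2.2.** Take $F=\delta_1$. Theorem 2.2 then applies to every random graph with independent edges, probabilities $\lambda/n\le p_{uv}\le1-\lambda$, an expected number $O(n)$ of edges, and a giant component with probability bounded away from zero. Its diameter has bounded variance. This extends the concentration proved in [20] for constant mean degree to all such graphs.

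**Remark 2.3.** Random infectious periods can destroy tightness. Let one hub have rate $1$ with everybody, and let all other rates be $4/n$. Let the periods be $0$ or $1$ according to independent fair coins.

Given the periods, Theorem 2.1 applies to the individuals with period $1$, and the others change $T$ by at most $1$. If the hub has period $1$, then $a=O(1)$. Otherwise $a\ge c\log n$. Adding the hub increases $\Lambda$ at most negligibly, so it increases $b$ by at most $O(1)$. Hence $T$ has two modes at distance at least $c\log n$. We do not know whether the duration is tight on all our networks when the periods are exponential.

The two phases of the epidemic are described by the following lemmas, both under Assumptions 2.1.

**Lemma 2.1.** *For $x\ge0$, we have $\mathbb P(|D-a|>x,\ D<\infty)\le Ce^{-cx}$.*

**Lemma 2.2.** *For large $n$, we have $c\log n\le b\le C\log n$. For integers $x\ge1$,*
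$$\Lambda(b+x)\le Ce^{-cx},\qquad\text{and}\qquad ce^{cx}\le\Lambda(b-x)\le Ce^{Cx}\quad\text{if }x\le b.$$

## 3 Vaccination

It is observed in [17] that vaccination often lengthens a major outbreak, but not always. We can locate the source of the exceptions on every network. A perfect or all-or-nothing vaccine removes individuals, and distancing lowers rates. Quantities after the intervention carry a bar.

**Corollary 3.1.** *Let $\bar V\subset V$ with $|\bar V|\ge\theta n$, and let $\bar\beta\le\beta$ on $\bar V$. If both networks satisfy Assumptions 2.1 with the same $F$, then $\bar a\ge a-C$ and*
$$\mathbb E[\bar T\mid\bar{\mathcal M}]-\mathbb E[T\mid\mathcal M]\ge\bar b-b-C.$$

*Proof.* Couple the graphs so that $\bar G\subset G$. Then $\mathbb P(D\le\bar a)\ge\theta^2\mathbb P(\bar D\le\bar a)\ge c$, by (4.1) below. Lemma 2.1 gives $\bar a\ge a-C$. Now apply Theorem 2.1 to both networks. ∎

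## 4 The epidemic on the graph

### 4.1 Construction of the graph together with the epidemic

Split $G$ into *global* edges, with rates $\lambda/n$, and an independent graph $H$ of *local* edges, with rates $\beta_{uv}-\lambda/n$.

To *process* a vertex is to reveal all edges at it. If each vertex is chosen on the basis of what has been revealed, then the edges between unprocessed vertices keep their original law. If $H$ is revealed at some stage, this remains true for the global edges.

The new global edges at a vertex can be generated by throwing a Poisson$(\lambda)$ number of *darts* uniformly on $V$. Darts that hit the vertex itself or a processed vertex are discarded.

The *exploration from $u$* processes vertices in order of distance from $u$, with ties broken by a fixed order. Let $\ell_j(u)$ be the distance to the $j$th vertex, or $\infty$ if there is none. Since edges have length at most $1$, we have $\ell_j(u)\le j$ whenever it is finite.

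For $W\subset V$ and an integer $s\ge0$, put $B_s=\bigcup_{v\in W}B(v,s)$. Let $\mathcal F_s$ be the information obtained by processing $B_s$. We take $B_{-1}=\emptyset$ and $\mathcal F_{-1}$ trivial.

We use the Mecke formula [18, Ch. 4]. If $\mu_G$ is the intensity of the edges and $f\ge0$, then
$$\mathbb E\sum_{e\in G}f(e,G-e)=\int\mathbb Ef(e,G)\,\mu_G(de).$$
The same holds for ordered pairs of distinct edges. Fix $w_0>0$ with $F([w_0,1])\ge1/2$.

### 4.2 Growth of outbreaks

Write $\mathcal C_H(v)$ for the component of $v$ in $H$.

**Lemma 4.1.** *There are constants $M\in\mathbb N$ and $\eta\in(0,1)$ such that $Y=n^{-1}\sum_v\min(|\mathcal C_H(v)|,M)$ satisfies $\mathbb P(\lambda Y<1+3\eta)\le Ce^{-cn}$.*

*Proof.* Let $\xi=|\mathcal C_H(o)|$. Reveal $\mathcal C(o)$ one $H$-component at a time, following the darts. This shows that $|\mathcal C(o)|$ is stochastically dominated by the total mass of a Galton–Watson process. Its individuals have independent masses distributed as $\xi$, and an individual of mass $i$ has a Poisson$(\lambda i)$ number of children.

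We claim that $M$ and $\eta$ can be chosen so that $\lambda\mathbb EY=\lambda\mathbb E\min(\xi,M)\ge1+4\eta$ for all large admissible networks. Otherwise there is a sequence of networks, with $n\to\infty$, along which $\xi$ converges in law on $\mathbb N\cup\{\infty\}$ to a limit of mean at most $1/\lambda$. The limiting process has finite total mass almost surely. For fixed $i$, the probability of total mass at most $i$ converges along the sequence. Thus $\mathbb P(\mathcal M)\to0$, contradicting (A3).

One edge changes $nY$ by at most $2M^2$. The number of edges of $H$ is Poisson with mean at most $\kappa n$, and given their number the edges are i.i.d. Poisson concentration and the bounded differences inequality finish the proof. ∎

Call $H$ *good* if $\lambda Y\ge1+3\eta$. Given $H$, we partition $V$ into *blocks*. A component of $H$ with fewer than $M$ vertices is one block. The vertices of a larger component can be ordered so that consecutive ones are at most three edges apart [14]. We cut this order into segments with sizes in $[M,2M)$.

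The block of $v$ has at least $\min(|\mathcal C_H(v)|,M)$ vertices and diameter at most $6M$. Put $L=6M+1$ and $N=\lfloor\gamma n\rfloor$, where $\gamma\in(0,1/4)$ is a constant with $4M^2(3+\lambda)\gamma\le\eta/\lambda$. Define
$$\tau(u)=\ell_N(u).$$

Suppose that a set $P$ has been processed. Call the next $j$ steps *expansive* if the blocks containing a global neighbour of one of these $j$ vertices have at least $(1+\eta)j$ vertices outside $P$.

**Lemma 4.2.** *Suppose that $H$ is revealed and good, and that $|P|,j\le N$. The conditional probability that $j$ further steps are made and are not expansive is at most $Ce^{-cj}$.*

*Proof.* If the procedure halts, continue it arbitrarily. Fix a small $\epsilon>0$. Except with probability $Ce^{-cj}$, the $j$ steps throw at least $j'=\lceil(1-\epsilon)\lambda j\rceil$ darts.

A block is *fresh* if it contains neither a processed vertex nor the current one, and has not been hit by one of the earlier darts of these steps. A dart gains the size of the block that it hits if that block is fresh, and gains $0$ otherwise.

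During the first $j'$ darts, at most $(3+\lambda)\gamma n$ blocks are not fresh. So each gain lies in $[0,2M]$ and has conditional mean at least
$$Y-4M^2(3+\lambda)\gamma\ge(1+2\eta)/\lambda.$$
For small $\epsilon$, Azuma's inequality gives a total gain of at least $(1+\eta)j$, except with probability $Ce^{-cj}$. ∎

Let $\mathcal G_i$ be the event that $H$ is good and that the first $j$ steps of the exploration from $u$ are expansive whenever $u\in V$ and $i\le j\le\min(N,|\mathcal C(u)|)$. Write $\mathcal G=\mathcal G_m$.

**Lemma 4.3.**

1. *For all $u$ and $j\le N$, we have $\mathbb P(|\mathcal C(u)|=j)\le Ce^{-cj}$.*
2. *$\mathbb P(\mathcal G^c)$ is negligible. On $\mathcal G$, for all $u$ and $m\le j\le N$, we have $\ell_{\lceil(1+\eta)j\rceil}(u)\le\ell_j(u)+L$.*
3. *For $x\ge0$, we have $\mathbb P(\Delta>C\log n+x)\le Ce^{-cx}$.*

*Proof.* If the first $j$ steps from $u$ are expansive, then $(1+\eta)j$ vertices lie within distance $\ell_j(u)+L$ of $u$. Lemmas 4.1 and 4.2 thus give parts 1 and 2. They also give $\mathbb P(\mathcal G_i^c)\le Cne^{-ci}$ for $i\le N$.

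On $\mathcal G_i$, every vertex in a component of size at least $i$ has $\tau\le r:=i+C\log n$. Vertices more than $2r$ apart on a geodesic of such a component have disjoint sets of $N$ nearest vertices. Hence $\Delta\le(2r+2)n/N\le C(i+\log n)$. For $i>N$ this bound follows from $\Delta\le n$. Taking $i=\lceil C\log n+cx\rceil$ proves part 3. ∎

On $\mathcal G$, every major component has at least $(1+\eta)N$ vertices. Consequently $\mathbb P(D<\infty)\ge c$, and so
$$\mathbb P(D\le a)\ge c,\qquad \mathbb P(a\le D<\infty)\ge c,\qquad a\le C\log n.\tag{4.1}$$
Part 3 also gives the following principle.

> (P) If $X\le\Delta+C\log n$ and $\mathbb P(X>x)\le Ce^{-cx}+Cn^{-c}$ for all $x\ge0$, then the term $Cn^{-c}$ can be dropped.

Indeed, that term is absorbed for $x\le C'\log n$, and part 3 covers larger $x$.

**Lemma 4.4.** *There is a constant $\delta>0$ with the following property. For all $W\subset V$, $s\ge-1$, $u,v\in V$ and $t,j\ge0$, on the event $\{|B_s|\le m\}$,*
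$$\mathbb P\big(\mathcal G,\ \tau(u)+t+L+1<d(u,v),\ |B(v,t)\setminus B_s|\ge j\ \big|\ \mathcal F_s\big)\le e^{-\delta j}.$$

*Proof.* Reveal $H$ and run the exploration from $u$ for $N$ steps. Steps at vertices of $B_s$ reveal nothing new. On the event in question, these $N$ steps exist and are expansive. So we can read off a set $S$ of at least $\eta N-m\ge\eta N/2$ unprocessed vertices within distance $\tau(u)+L$ of $u$.

Now run the exploration from $v$ until it exhausts $B(v,t)$ or is about to process a vertex of $S$. Each step at a previously unprocessed vertex finds no global edge to $S$ with conditional probability $e^{-\lambda|S|/n}\le e^{-\delta}$.

On our event, $B(v,t)$ contains none of the $N$ vertices nearest to $u$, no vertex of $S$, and no neighbour of $S$. Hence there are at least $j$ such steps, and none of them finds an edge to $S$. ∎

Taking $s=-1$ and $t=j=m$, we see that, outside a negligible event, there is exactly one major component or none.

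## 5 Heuristics

**The initial phase.** Once the outbreak is large, the global contacts make it grow by a fixed factor in bounded time. So in a given realisation of $G$, most finite distances are nearly equal. Their common value could still vary between realisations. However, balls around several random vertices are almost independent until two of them meet. If two balls meet by time $t/2$ with probability $\epsilon$, then among many balls some two meet with probability close to one. This forces the common value to be at most $t+O(1)$.

**The final phase.** If $v$ is infected $t$ time units after the bulk, then $B(v,t)$ has no edge to the bulk. This has an exponential cost per vertex, so the ball must recently have had a small boundary. Closing that boundary has a bounded cost and produces a minor component of depth about $t$. Conversely, one global edge attaches a deep minor component to a typical vertex of the major one. So the last infection is late by $b$. The diameter uses two such branches.

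## 6 Proof of Lemma 2.1

Write $D_{ij}=d(U_i,U_j)$.

**Lemma 6.1.** *For $x\ge0$,*
$$\mathbb P(D<\tau(U_1)-x)\le Ce^{-cx}+Cn^{-c}.\tag{6.1}$$
*Moreover, for any two different pairs of distinct indices $\{i,j\}$ and $\{i',j'\}$,*
$$\mathbb P(D_{ij}+x<D_{i'j'}<\infty)\le Ce^{-cx}.\tag{6.2}$$

*Proof.* Work on $\mathcal G$. If $\tau(u)=\infty$, then $|\mathcal C(u)|\le m$. Otherwise, iterating Lemma 4.3(2) gives $|B(u,\tau(u)-x)|\le\max(m,Cne^{-cx})$. This proves (6.1).

If $t<d(u,v)<\infty$, then $|B(v,t)|\ge t$. Lemma 4.4 with $s=-1$ and $t=x-L-1$ therefore gives
$$\mathbb P(\tau(U_1)+x<D<\infty)\le Ce^{-cx}+Cn^{-c}.$$
Combining this with (6.1) and (P) proves (6.2) for pairs with a common index.

For disjoint pairs, both distances are finite on the event in (6.2). Outside an event of probability $Cm/n$, all four vertices then lie in the major component. Apply the first case twice, through $D_{ii'}$, and use (P). ∎

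**Lemma 6.2.** *For $t,x\ge0$,*
$$\mathbb P(D\le t)^2\,\mathbb P(t+2x<D<\infty)\le Ce^{-cx}.$$

*Proof.* We may assume that $x\ge2$ and $\epsilon:=\mathbb P(D\le t)>0$. Put $r=t/2$ and $k=\lceil x/\epsilon\rceil$, and take the sample $U_1,\dots,U_{2k+2}$. Let $D'=D_{2k+1,2k+2}$. Let $E$ be the event that all distances within the sample exceed $t+x$ and that $D'<\infty$. By (6.2),
$$\mathbb P(t+2x<D'<\infty)\le\mathbb P(E)+Ck^2e^{-cx}.\tag{6.3}$$
Put $X_i=B(U_i,r)$ and $S=\sum_{i<j\le2k}\beta(X_i,X_j)$.

**Step 1: separated balls are almost independent.** Let $Q_j$ be the event that $X_1,\dots,X_j$ are pairwise disjoint and pairwise non-adjacent. Then $E\subset Q_{2k}$ and $Q_2\subset\{D_{12}>t\}$. We claim that
$$\mathbb E[e^{-S};Q_{2k}]\le\mathbb P(Q_2)^k\le e^{-x}.\tag{6.4}$$

Fix the sample and disjoint sets $A_1,\dots,A_{2k}$, and group the indices in pairs $\{2l-1,2l\}$. Let $E_l$ be the event that, for both indices $i$ of the $l$th pair, $X_i=A_i$ and no edge joins $A_i$ to another $A_j$.

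Let $S'$ be the total rate between sets belonging to different pairs. Each such connection is forbidden by exactly two of the events $E_l$. Apart from this, these events depend on disjoint sets of edges. Hence
$$e^{-S'}\,\mathbb P\Big(\bigcap_lE_l\Big)=\prod_l\mathbb P(E_l).$$
Since $S'\le S$ on $\bigcap_lE_l$, summing over the sets and averaging over the sample gives (6.4).

**Step 2: $S$ is small on $E$.** Call an edge $e$ of $G$ *special* if its length is at least $w_0$, the event $E$ holds in $G-e$, and $e$ joins a vertex $p\in X_1$ to a vertex $q\in X_2$, the balls being taken in $G-e$. By the Mecke formula, the expected number of special edges is at least $\frac12\mathbb E[\beta(X_1,X_2);E]$.

Let $e$ be special. In $G-e$, every sample point other than $U_1$ is more than $r+x$ from $p$. Likewise, every sample point other than $U_2$ is more than $r+x$ from $q$. It follows that, in $G$,
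$$D_{12}\le t+1,\qquad t+x<D'<\infty.$$
It also follows that every geodesic from $U_1$ to $U_2$ crosses $e$ from $p$ to $q$.

Fix one such geodesic and parametrise it by length. Then $p$ has position at most $r$, and $q$ has position at least $D_{12}-r$. So all special edges lie in the interval $[D_{12}-r-1,\,r+1]$. Their number is at most
$$(t+2-D_{12})/w_0\le(D'-D_{12}-x+2)/w_0.$$
Integrating (6.2) gives $\mathbb E[\beta(X_1,X_2);E]\le Ce^{-cx}$. By symmetry, $\mathbb E[S;E]\le Ck^2e^{-cx}$.

The two steps give
$$\mathbb P(E)\le\mathbb P(E,\,S\ge1)+e\,\mathbb E[e^{-S};Q_{2k}]\le Ck^2e^{-cx}+e^{1-x}.$$
Insert this in (6.3) and use $k\le2x/\epsilon$. ∎

*Proof of Lemma 2.1.* Apply Lemma 6.2 with $t=a$ for the upper tail, and with $t=a-2x-1$ for the lower tail. In each case (4.1) bounds the other factor from below. ∎

## 7 The final stage of the epidemic

### 7.1 Proof of Lemma 2.2

Write $\Lambda_1=\Lambda$. Let $\Lambda_2(t)$ be the expected number of ordered pairs of vertices of $\mathcal L_t$ that lie in different components.

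**Lemma 7.1.** *There is a constant $C_0\ge2$ such that, for $k\in\{1,2\}$ and integers $0\le s\le t$,*
$$\Lambda_k(0)\ge cn^k,\qquad\Lambda_k(s)\le C_0^{t-s}\big(\Lambda_k(t)+Ce^{-cm}\big).$$

*Proof.* By (A2) and Jensen's inequality, $\sum_ye^{-\beta(\{y\})}\ge ne^{-\kappa}$. Counting isolated vertices gives the first bound.

For real $t\geq 0$, count the triples $(y,v,e)$ in which $e$ is a global edge from $y$ to $v$ of length at least $w_0$ and, in $G-e$, the vertex $y$ is isolated, $v\in\mathcal L_t$ and $|\mathcal C(v)|<m$. In $G$ we then have $y\in\mathcal L_{t+w_0}$. Since $y$ has only one edge, it determines the triple.

Given $\mathcal C(v)$ of size less than $m$, the expected number of isolated vertices outside it is at least $ne^{-\kappa}-m$. The Mecke formula therefore gives
$$\Lambda(t+w_0)\ge c\Big(\Lambda(t)-\sum_v\mathbb P(|\mathcal C(v)|=m)\Big).$$
The last sum is negligible by Lemma 4.3(1). Iterating proves the lemma for $k=1$. For $k=2$, apply the same count to the two vertices in turn. ∎

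The next lemma is the central estimate. The sets $B_s$ in it are those of Section 4.1 for the source $W$.

**Lemma 7.2.** *Let $k\in\{1,2\}$, $t\in\mathbb N_0$ and $p,\delta>0$. For each $k$-tuple $W$ of distinct vertices, let $E_W$ be an event with the following properties.*

- *(i) On $E_W$ we have $|B_{t+1}|\le m$ and $\operatorname{ecc}(v)>t$ for each $v\in W$. If $k=2$, the two vertices are more than $2t+2$ apart.*
- *(ii) For $-1\le s\le t$ and $j\ge0$, we have $\mathbb P(E_W,\ |B_t\setminus B_s|\ge j\mid\mathcal F_s)\le pe^{-\delta j}$.*

*Then, with $C$ depending also on $\delta$,*
$$\sum_W\mathbb P(E_W)\le C(p+\sqrt p)\big(\Lambda_k(t)+e^{-cm}\big).$$

*Proof.* Let $\partial_i$ be the set of neighbours of $B_i$ outside $B_i$. It is $\mathcal F_i$-measurable and contained in $B_{i+1}$. For constants $K$ and $R$, call the integer time $i\ge0$ *thin* if
$$|\partial_i|\le K\quad\text{and}\quad\beta(\partial_i,V\setminus B_i)\le R,$$
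and *thick* otherwise. Put $\zeta=C_0^{-4}$, and choose $K$ so that $e^{-\delta K/2}\le\zeta^2$.

**Step 1: thick times produce volume.** For $R$ large enough, at a thick time $i$,
$$\mathbb P\big(|B_{i+2}\setminus B_i|<K\mid\mathcal F_i\big)\le\zeta^4/4.\tag{7.1}$$
This is clear if $|\partial_i|>K$. Otherwise, the vertices $z\notin B_i\cup\partial_i$ are joined to $\partial_i$ independently, with probabilities
$$1-e^{-\beta(\partial_i,\{z\})}\ge\frac{\beta(\partial_i,\{z\})}{1+\kappa K}.$$
The sum of these is at least $(R-\kappa K^2)/(1+\kappa K)$. Every such neighbour lies in $B_{i+2}$, so Chebyshev's inequality gives (7.1).

**Step 2: long thick stretches are unlikely.** Fix $-1\le s\le t$, and let $h=\max(0,\lfloor(t-s-1)/2\rfloor)$. Suppose that all times in $(s,t]$ are thick. The $h$ sets $B_{i+2}\setminus B_i$, for $i=s+1,s+3,\dots,s+2h-1$, are disjoint subsets of $B_t\setminus B_s$.

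Either $|B_t\setminus B_s|\ge Kh/2$, or more than half of these sets have fewer than $K$ vertices. Given $\mathcal F_s$, the first alternative occurs together with $E_W$ with probability at most $p\zeta^{2h}$, by (ii). The second has probability at most $2^h(\zeta^4/4)^{h/2}=\zeta^{2h}$, by successive use of (7.1).

We also have the bound $p$, from (ii) with $j=0$. Taking the geometric mean of the two bounds gives
$$\mathbb P\big(E_W,\ \text{all times in }(s,t]\text{ are thick}\mid\mathcal F_s\big)\le(p+\sqrt p)\zeta^h\le C(p+\sqrt p)C_0^{-2(t-s)}.\tag{7.2}$$

**Step 3: a thin boundary can be closed.** For $v\in W$, let $B^+(v,s)$ consist of $B(v,s)$ and its neighbours. Let $\mathcal T_s\in\mathcal F_s$ be the event that $s$ is thin and the sets $B^+(v,s)$ are disjoint, have total size at most $m$, and are each strictly larger than $B(v,s)$. By (i), on $E_W$ the event $\mathcal T_s$ holds at every thin time $s\le t$.

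On $\mathcal T_s$, with conditional probability at least $e^{-R}$, no edge joins $\partial_s$ to $V\setminus B_s$. The sets $B^+(v,s)$ are then distinct minor components, and $\operatorname{ecc}(v)>s$ for each $v\in W$. Thus
$$\sum_W\mathbb P(\mathcal T_s)\le e^R\Lambda_k(s).$$

Now decompose $E_W$ according to the last thin time $s\le t$, with $s=-1$ if there is none. By (7.2),
$$\sum_W\mathbb P(E_W)\le C(p+\sqrt p)\Big(n^kC_0^{-2t}+\sum_{s=0}^tC_0^{-2(t-s)}\Lambda_k(s)\Big).$$
Lemma 7.1 turns the right side into a convergent geometric sum, which gives the result. ∎

*Proof of Lemma 2.2.* Lemma 7.1 gives $b\ge c\log n$ and $\Lambda(b-x)\le Ce^{Cx}$. Since $|\mathcal C(v)|\ge\operatorname{ecc}(v)$, Lemma 4.3(1) gives $b\le C\log n$.

For integers $t\ge0$ and $x\ge1$, let $E_v=\{v\in\mathcal L_{t+x},\ H\text{ is good}\}$. Condition (i) holds with $W=(v)$. On $E_v$, at least $x$ vertices of $\mathcal C(v)$ lie outside $B_t$. So if $|B_t\setminus B_s|\ge j$, the exploration from $v$ makes exactly $i$ steps after $B_s$, for some $i\in[j+x,m]$.

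These $i$ steps cannot be expansive, since they exhaust the component. Summing Lemma 4.2 over $i$ gives (ii), with $p=Ce^{-cx}$ and a constant $\delta$. Lemma 7.2 yields
$$\Lambda(t+x)\le Ce^{-cx}\Lambda(t)+Ce^{-cm}.$$
The remaining claims follow from $\Lambda(b)\le1<\Lambda(b-1)$ and the fact that $\Lambda(t)=0$ for $t>m$. ∎

### 7.2 Correlations between minor components

Let $\mathcal K$ be the set of vertices in major components. Put $\theta_n=\mathbb P(\mathcal M)$, so that $\mathbb E|\mathcal K|=\theta_nn$. Call a set $A$ *tame* if $|A|\le m$ and $\beta(A)\le m^3$.

**Lemma 7.3.**

1. *Outside a negligible event, all minor components are tame.*
2. *Condition on $\mathcal C(v)=A$, where $A$ is tame, and on the edges within $A$. Then the mean of $|\mathcal K|$ is within $2m^4$ of $\theta_nn$. Also, each $y\notin A$ has $|\mathcal C(y)|=j$ with probability at most $Ce^{-cj}$, for $j\le m$.*
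3. *$\mathbb E|\mathcal K|^2\le\theta_n^2n^2+Cnm^4$.*
4. *For $t\ge b/2$, we have $\Lambda_2(t)\le\Lambda(t)(\Lambda(t)+1)+Ce^{-cm}$.*

*Proof.* (1) Suppose $\beta(\{y\})\ge m^2$. By (A1), the number of distinct neighbours of $y$ is a sum of independent indicators with mean at least $cm^2$. The probability that it is at most $m$ is negligible.

(2) Under the conditioning, the rest of the graph has the law of $G-A$. Compare this with an unconditioned $G$. A component of $G-A$ is a component of $G$ unless an edge joins it to $A$. The expected number of edges at $A$ is at most $m^3$. So deleting $A$ lowers $\mathbb E|\mathcal K|$ by at most $m+m^4$, and cannot raise it.

It follows that the network on $V\setminus A$ satisfies Assumptions 2.1 with constants $\lambda/2$, $2\kappa$ and $\theta/2$. Lemma 4.3(1) therefore applies to it.

(3) By parts 1 and 2, conditioning on the component of a vertex of $\mathcal K^c$ gives
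$$\mathbb E|\mathcal K^c|^2\le\mathbb E|\mathcal K^c|\,\big(\mathbb E|\mathcal K^c|+2m^4\big)+Ce^{-cm}.$$
Hence $\operatorname{Var}|\mathcal K|\le Cnm^4$.

(4) Let $A$ be tame. A vertex of $\mathcal L_t(G-A)$ belongs to $\mathcal L_t(G)$ unless its component is joined to $A$. The edges at $A$ are independent of $G-A$. By part 2,
$$\mathbb E|\mathcal L_t(G-A)|\le\Lambda(t)+m\cdot m^3\cdot Ce^{-ct}\le\Lambda(t)+1,$$
since $t\ge c\log n$. Now condition on the component of the first vertex of the pair. ∎

### 7.3 Time until the end of the epidemic

We prove the upper and lower bounds in Theorems 2.1 and 2.2 with an additional error $Cn^{-c}$. Principle (P) removes this error, because $a,b\le C\log n$. By (A3), conditioning on $\mathcal M$ costs only a constant factor. Throughout, $x\ge1$ is an integer.

**Upper bound for $T$.** Fix $u$ and let $t=b+x$. For $W=(v)$, put
$$E_v=\mathcal G\cap\{\tau(u)+t+L+2<d(u,v)<\infty\}\cap\{|B_{t+1}|\le m\}.$$
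Condition (i) of Lemma 7.2 holds, and Lemma 4.4 gives (ii) with $p=1$. Dropping the restriction $|B_{t+1}|\le m$ adds a negligible probability, by Lemma 4.4 with $s=-1$, radius $t+1$ and $j=m$. Lemmas 7.2 and 2.2 now give
$$\mathbb P\big(\operatorname{ecc}(u)>\tau(u)+b+x+L+2\big)\le Ce^{-cx}+Ce^{-cm}.$$

If $\tau(U_1)<\infty$, then $D<\infty$ with conditional probability at least $N/n$. Therefore
$$\frac Nn\,\mathbb P(a+2x<\tau(o)<\infty)\le\mathbb P(D<\tau(U_1)-x)+\mathbb P(a+x<D<\infty).$$
Apply (6.1) and Lemma 2.1, and recall that $\tau(o)<\infty$ on $\mathcal M\cap\mathcal G$. After changing the constants, we obtain
$$\mathbb P(\mathcal M,\ T>a+b+x)\le Ce^{-cx}.\tag{7.3}$$

**Upper bound for $\Delta$.** Again let $t=b+x$. By (7.3) and Markov's inequality, except with probability $Ce^{-cx}$ at most $\eta N$ vertices of $\mathcal K$ have eccentricity above $a+t$.

On $\mathcal G$, every major component then contains $N$ vertices of eccentricity at most $a+t$. Hence $\tau(u)\le a+t$ for all $u\in\mathcal K$ simultaneously. By Lemma 2.2, all minor components have diameter below $t$, except with probability $Ce^{-cx}$.

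It remains to exclude pairs $W=(u,v)$ for which $\mathcal G$ holds and
$$\max\big(\tau(u),\tau(v),t\big)+t+L+2<d(u,v)<\infty.$$
Let $E_W$ be this event intersected with $\{|B_{t+1}|\le m\}$. As before, Lemma 4.4 shows that the last restriction costs a negligible probability. Condition (i) holds.

If $|B_t\setminus B_s|\ge j$, then one of $B(u,t)\setminus B_s$ and $B(v,t)\setminus B_s$ has at least $j/2$ vertices. Applying Lemma 4.4 in both directions gives (ii), with $p=2$ and $\delta/2$ in place of $\delta$. By Lemmas 7.2, 7.3(4) and 2.2,
$$\sum_W\mathbb P(E_W)\le C\Lambda_2(t)+Ce^{-cm}\le Ce^{-cx}+Ce^{-cm}.$$
Thus $\Delta\le a+2b+2x+L+2$, except with probability $Ce^{-cx}+Ce^{-cm}$.

**Lower bounds.** Let $x\le\epsilon_0\log n$, and put $t=b-x$ and $\Lambda=\Lambda(t)$. By Lemma 2.2 we can choose the constant $\epsilon_0$ so that $t\ge b/2$ and $1\le\Lambda\le\sqrt n$.

A *branch* is a global edge $e$ with endpoints $y,v$ such that, in $G-e$, we have $y\in\mathcal K$ and $v\in\mathcal L_t$. Its *side* is the component of $v$ in $G-e$. Let $X$ be the number of branches. The Mecke formula and Lemma 7.3(1,2) give
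$$\mathbb EX=\frac\lambda n\,\mathbb E\big[|\mathcal K|\,|\mathcal L_t|\big]=\lambda\theta_n\Lambda\,\big(1+O(m^4/n)\big).\tag{7.4}$$

Two branches $e_1,e_2$ are *nested* if one lies within the side of the other, and *separate* otherwise. Write $G'=G-e_1-e_2$, and let $y_i,v_i$ be the endpoints of $e_i$.

Suppose that $e_2$ lies within the side of $e_1$. Then $y_2$ can be in a major component of $G-e_2$ only through $e_1$. So in $G'$ we have $v_2\in\mathcal L_t$, while $y_2$ and $v_1$ lie together in another minor component. By the Mecke formula and Lemma 7.3(1,2), the expected number of ordered nested pairs is at most
$$\frac{2\lambda^2}{n}\sum_{v_2}\mathbb E\Big[\sum_{v_1\notin\mathcal C(v_2)\cup\mathcal K}|\mathcal C(v_1)|\,;\ v_2\in\mathcal L_t\Big]\le C\Lambda.\tag{7.5}$$

Suppose that the branches are separate. Then $v_1,v_2$ lie in $\mathcal L_t(G')$ and in different components of $G'$, and neither of these components contains $y_1$ or $y_2$. Moreover, either $y_1,y_2\in\mathcal K(G')$, or they lie in the same minor component of $G'$. This leaves at most $|\mathcal K(G')|^2+nm$ choices for $(y_1,y_2)$.

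Conditioning on the components of $v_1$ and $v_2$ amounts to deleting them, which can only reduce $|\mathcal K|$. By Lemma 7.3(3,4), the expected number of ordered separate pairs is at most
$$\lambda^2\big(\theta_n^2+Cm^4/n\big)\Lambda_2(t)\le\lambda^2\theta_n^2\Lambda^2+C\Lambda+C\Lambda^2m^4/n.$$
Together with (7.4) and (7.5), this gives $\operatorname{Var}X\le C\Lambda+C\Lambda^2m^4/n$.

By Chebyshev's inequality, $X\ge c\Lambda$ except with probability $C/\Lambda+Cm^4/n$. If there is no separate pair, then all $X(X-1)$ ordered pairs are nested. Markov's inequality and (7.5) therefore give
$$\mathbb P(\text{there is no separate pair})\le C/\Lambda+Cm^4/n\le Ce^{-cx}+Cn^{-c}.\tag{7.6}$$

Next we show that the branches are attached at typical places. Deleting vertices can only increase distances. So the Mecke formula, with conditioning on the sides, gives the following bounds for $z\ge0$.

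- The expected number of branches with $d_{G-e}(o,y)<a-z$ is at most $\lambda\Lambda\,\mathbb P(D<a-z)$.
- The expected number of separate pairs with $d_{G'}(y_1,y_2)<a-z$ is at most $\lambda^2\Lambda_2(t)\,\mathbb P(D<a-z)$.

Also, the expected number of branches whose side contains $o$ is at most $\lambda\Lambda m/n$. Take $z=C_1x$ with $C_1$ large. By Lemmas 2.1, 2.2 and 7.3(4), all three expectations are at most $Ce^{-cx}+Cn^{-c}$.

Outside these events and that of (7.6), and when the major component is unique, there are two separate branches in that component. Each side contains a vertex at distance at least $t$ from its endpoint $v_i$. Therefore
$$T\ge a-z+t\quad\text{on }\mathcal M,\qquad\Delta\ge a-z+2t.$$
These are the required lower bounds for $x\le\epsilon_0\log n$. For larger $x$, the bound at $x=\lfloor\epsilon_0\log n\rfloor$ gives an error $Cn^{-c}$. Theorems 2.1 and 2.2 are proved. ∎

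## Appendix A. Proof of Theorem 2.3

Constants may now depend on $J$ and $\nu$. Conditions (A1) and (A2) are clear.

Let $\mathcal B_k$ be the branching process in which every global contact starts an independent local outbreak on the torus, from a uniform location. Let $\mathcal B$ be the same process with local outbreaks on $\mathbb Z^\nu$. Write $Z$ for the total number of cases in $\mathcal B$, so that $\mathbb P(Z=\infty)=\pi$.

To couple the epidemic with $\mathcal B_k$, let each individual use the contacts of the local outbreak through which it is first infected. The epidemic is then dominated by $\mathcal B_k$, and agrees with it until two cases have the same location. Among the first $j$ cases this happens with probability at most $j^2/n$.

For large $k$, the first $m+1$ cases of $\mathcal B_k$ and $\mathcal B$ have the same law. Thus $\mathbb P(\mathcal M)\to\pi$, which proves (A3). Lemma 4.3(1) then gives $\mathbb P(Z=j)\le Ce^{-cj}$ for all finite $j$.

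**The initial phase.** Choose $z$ with $\hat F(z)\sum_yJ(y)\le1/2$. The expected number of local self-avoiding paths from the origin with $i$ edges and length at most $t$ is at most $2^{-i}e^{zt}$. So a local ball of radius $t$ has expected size at most $C(1+t)^\nu$, on the torus and on the lattice.

Consequently $g'$ is finite on $(0,\infty)$, the number $\alpha'$ exists, and the torus version of $g'$ converges to $g'$. For $x>\alpha'$ and large $k$, summing over the generations of $\mathcal B_k$ gives $n\mathbb P(D\le t)\le C_xe^{xt}$. By (4.1), $\liminf a/\log n\ge1/\alpha'$.

For the reverse bound, let only the first $K$ cases of each local outbreak make global contacts. For large $K$ this gives a supercritical general branching process with bounded birth ages. Its Malthusian parameter $\alpha_K$ increases to $\alpha'$. On survival it has $e^{\alpha_Kt+o(t)}$ births by time $t$, almost surely [9].

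Fix a small $\epsilon>0$. By the coupling, with probability at least some $c_K>0$ there are $n^{1/2-\epsilon}$ cases by time $\log n/(2\alpha_K)$. By Jensen's inequality, this holds for both $U_1$ and $U_2$ with probability at least $c_K^2$. On $\mathcal G$, a further time $C\epsilon\log n+C$ brings each ball to $j=\lceil n^{1/2+\epsilon}\rceil$ vertices.

Reveal $H$ and process the $j$ nearest vertices on each side. By expansiveness, each side then has a known set of $\eta j$ further vertices, at most $L$ further away. Either the two sides already meet, or these two sets are disjoint and unprocessed. In the latter case a global edge joins them with probability $1-o(1)$. Thus
$$\mathbb P\big(D\le\log n/\alpha_K+C\epsilon\log n+C\big)\ge c_K^2/2.$$
Apply Lemma 2.1, and then let $K\to\infty$ and $\epsilon\to0$. This gives $\limsup a/\log n\le1/\alpha'$.

**The final phase.** Put
$$\mu_0=\mathbb E\Big[e^{-\lambda\pi|\mathcal C_0|}\sum_{y\in\mathcal C_0}\delta_{\sigma(y)};\ |\mathcal C_0|<\infty\Big],\qquad\mu^*=\lambda\,\mu_0*F.$$
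The Laplace transform of $\mu^*$ is $g^*$. The mean measure of the infection times in $\mathcal B$, restricted to $\{Z<\infty\}$, is
$$\mu=\mu_0*\sum_{i\ge0}(\mu^*)^{*i}.$$
Indeed, for each local outbreak on the line of descent of a case, all its other global contacts must lead to finite outbreaks. This has probability $e^{-\lambda\pi|\mathcal C_0|}$.

Let $f(t)=\mu([t,\infty))$. The exponential tail of $Z$ gives $f(t)\le Ce^{-ct}$, so $\alpha^*<0$. Since $\mu_0\ge c\delta_0$, we also have $\alpha^*>-\infty$. For $x\in(\alpha^*,0)$, the transform of $\mu$ is finite, and so $f(t)\le C_xe^{xt}$.

For $x<\alpha^*$, restrict $\mu^*$ to an interval $(0,K]$ on which its transform at $x$ exceeds $1$. The transform of this restriction equals $1$ at some $x'\in(x,0)$. Tilting by $e^{-x's}$ gives the step law of a random walk that must visit $[t,t+K]$. Hence $f(t)\ge ce^{x'(t+K)}$. We conclude that $f(t)=e^{\alpha^*t+o(t)}$.

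The probability that $Z\le m$ and that some case occurs at or after time $t$ lies between $f(t)/m-Ce^{-cm}$ and $f(t)$. By the coupling, it differs from $\Lambda(t)/n$ by at most $Cm^2/n$. For $t=\lfloor(1-\epsilon)\log n/|\alpha^*|\rfloor$ this gives $\Lambda(t)=n^{\epsilon+o(1)}$.

By Lemma 2.2, $t<b\le t+C\epsilon\log n$ for large $n$. Letting $\epsilon\to0$ completes the proof. ∎
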